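\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\mm}{{\mathfrak m}}

\begin{document}

\title{Equilevel algebras without cell decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The {\em equilevel algebras} of codimension $k$ are the subalgebras of $C^\infty(S^1,\R)$ cut out by $k$ conditions $f(x_i)=f(\tilde x_i)$, together with their limits. V.A.~Vassiliev found the cohomology of the varieties of these algebras for $k=2$ and $3$ from decompositions into 28 and 260 cells. We compute the cohomology rings of these varieties and the Stiefel--Whitney classes of their normal bundles without using cells or incidence coefficients. Apart from pieces with zero compactly supported cohomology, the two varieties are made of three and four bundles over a circle, respectively.

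The calculation also corrects one relation. For $k=3$ the classes $w_1^3$ and $w_3$ are independent, so the mod 2 cohomology ring is generated by Stiefel--Whitney classes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Chord diagrams and their limits}
A {\em $k$-chord diagram} is a set of $2k$ distinct points of the circle $S^1=\R/2\pi\Z$, matched into pairs $\{x_i,\tilde x_i\}$. The conditions $f(x_i)=f(\tilde x_i)$ define a subalgebra of codimension $k$ in $\OO=C^\infty(S^1,\R)$. These subalgebras and their limits are called {\em equilevel algebras}. They were introduced in \cite{EA} to classify the singularities of maps $S^1\to\R^3$. They form a compact semialgebraic variety $\overline{CD}_k(S^1)$, which we abbreviate to $X_k$; see \S~\ref{defs} for its topology.

The quotients $\OO/\A$, $\A\in X_k$, are the fibers of the {\em normal bundle} $\N_k$. We denote its Stiefel--Whitney classes by $w_i$. Cohomology has coefficients in $\Z_2$ unless others are named. For example, $X_1$ is the closed M\"obius band, and $w_1$ generates $H^1(X_1)$.

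\subsection{Topological results}

\begin{theorem}
\label{two}
The group $H^i(X_2)$ is one-dimensional for $i=0,1,2,3$ and is zero for $i\geq4$. In the ring $H^*(X_2)$,
$$w_1\neq0,\qquad w_2=w_1^2\neq0,\qquad w_1^3=0.$$
\end{theorem}

\begin{theorem}
\label{three}
The groups $H^i(X_3)$, $i=0,1,2,3$, have dimensions $1,1,2,2$ and bases
$$\{1\},\qquad \{w_1\},\qquad \{w_1^2,\,w_2\},\qquad \{w_1^3,\,w_3\}.$$
All higher groups are zero, and $w_1w_2=0$.
\end{theorem}

\begin{corollary}
\label{rat}
Both $X_2$ and $X_3$ have the rational cohomology of $S^3$. Up to odd torsion, their integer homology groups in dimensions $0,1,2,3$ are $\Z,\Z_2,0,\Z$ and $\Z,\Z_2,\Z_2,\Z$, respectively.
\end{corollary}

\noindent
{\it Proof.} We have $Sq^1w_1=w_1^2$ and $Sq^1w_2=w_1w_2+w_3$, see \cite{MS}. So in both cases the cohomology of the differential $Sq^1$ is $\Z_2$ in dimensions 0 and 3 and is zero elsewhere. It bounds the rational Betti numbers from above, and the bound is attained because the Euler characteristic is zero. Hence the Bockstein spectral sequence has no further differentials, and it gives the stated groups. \hfill $\Box_{\ref{rat}}$

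\begin{remark} \rm
Theorem \ref{two} is due to Vassiliev, see \cite{V2} and \cite[Theorems 2, 3, 6]{EA}. Theorem \ref{three} and Corollary \ref{rat} give Theorems 11--13 and Corollaries 4 and 15 of \cite{EA}, with one exception. Statement 4 of Theorem 13 there asserts that $w_1^3=w_3$ in $H^3(X_3)$. {\em This equality is false}: we exhibit a closed subspace on which $w_3=0$ and $w_1^3\neq0$. In \S~\ref{discrep} we locate the faulty step, and confirm that it fails by the boundary formulas of \cite{EA} itself.
\end{remark}

\subsection{The method and its sources}
The proof in \cite{EA} lists all cells of $X_k$ and all their incidence coefficients, the harder of which depend on the asymptotics of multiple collisions. We sort the algebras only by whether their singular points are double, triple, or quadruple. The algebras with a triple or quadruple point are described by divisors on the circle (\S~\ref{triple}). The others form one open set for each isotopy class of chord diagrams (\S~\ref{double}). Just two of these sets contribute to the cohomology: those where all chords cross and where all chords are parallel. They correspond to the two kinds of involutions of the circle, and are bundles of convex sets. The maps in the resulting exact sequences are then determined by characteristic classes and by the rotations of the circle. Theorem \ref{two} is proved in \S~\ref{prtwo}, and Theorem \ref{three} in \S~\ref{prthree}.

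No result of \cite{EA} is used in the proofs, and its cell decompositions and its estimates for arbitrary $k$ are not reproved. Three ideas are taken from \S\S~4--5 of that paper: defining algebras by local diffeomorphisms, degenerating a triangle of chords, and using $\cos\varphi$ and $\sin\varphi$ as sections of $\N_k$. Varieties of subalgebras go back to Ishii \cite{Ish}. The splitting in \S~\ref{sing} is standard in that theory, see \cite{BGS}; for the classification of subalgebras of small codimension in a polynomial ring, see \cite{GLTU}. The encoding of double points by a finite scheme in the space of chords is used for complex rational curves in \cite{BGI}. Lemma \ref{cube} applies Borel's method of restricting equivariant classes to fixed points \cite{Bor}.

As in \cite{EA}, the proof of statement $N$ is closed by the sign $\Box_N$.

\section{Definitions and basic properties}

\subsection{Divisors and the topology of $X_k$}
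\label{defs}
Let $S^{(d)}$ be the $d$-th symmetric power of $S^1$. We write its points as divisors $D=x_1+\dots+x_d$, and denote by $I_D\subset\OO$ the ideal of functions vanishing on $D$ with the prescribed multiplicities. By Hermite interpolation, the algebras $\OO/I_D$ form a vector bundle over $S^{(d)}$. A nonzero trigonometric polynomial of degree $\leq n$ has at most $2n$ zeros. Therefore the space ${\mathcal L}_n$ of these polynomials satisfies
\begin{equation}
\label{trig}
{\mathcal L}_n+I_D=\OO \qquad\mbox{if }\deg D\leq 2n+1.
\end{equation}

Let $G_k$ be the set of subspaces of codimension $k$ in $\OO$ that contain some $I_D$, $D\in S^{(2k)}$. By (\ref{trig}), intersection with ${\mathcal L}_n$ for large $n$ embeds $G_k$ in a Grassmann manifold. With the induced topology, $G_k$ is a quotient space of a Grassmann bundle over $S^{(2k)}$, so it is compact and independent of $n$.

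\begin{definition} \rm
$X_k$ is the closure in $G_k$ of the set of algebras defined by $k$-chord diagrams.
\end{definition}

This is the space of \cite[\S\S~1.1, 2.2]{EA}. Its points are subalgebras with unit, since this condition is closed in the Grassmann bundle. Every $f\in\OO$ defines a continuous section of $\N_k$.

Inclusion of subspaces is a closed relation. We will often prove continuity by the {\em closed graph principle}: if $K'$ is compact and a relation between $K$ and $K'$ is closed, then it defines a continuous map on the set of points of $K$ related to exactly one point of $K'$.

The sum map $S^{(d)}\to S^1$ is a fiber bundle whose fiber is a simplex \cite{Mor}. Hence $S^{(d)}$ is homotopy equivalent to the circle of regular $d$-gons. One turn along this circle permutes the vertices cyclically, so
\begin{equation}
\label{orient}
\mbox{$\OO/I_D$ and $I_D/I_{2D}$ are orientable over $S^{(d)}$ exactly for odd $d$.}
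\end{equation}

\subsection{Singular points}
\label{sing}
Let $\A\supset I_C$ be a subalgebra with unit and of codimension $k$. A {\em point} of $\A$ is a maximal subset $p\subset S^1$ on which all functions of $\A$ are constant. Let $\OO_p$ be the product of the rings of Taylor series at the elements of $p$, let $\A_p$ be the image of $\A$ in $\OO_p$, and let $\delta_p=\dim\OO_p/\A_p$. The finite-dimensional algebra $\A/I_C$ is a product of local algebras, one for each point $p$ contained in the support of $C$. Thus $\A$ consists of the functions whose Taylor series lie in $\A_p$ for all $p$, and $k=\sum\delta_p$.

The maximal ideal $\mm_p$ of $\A_p$ generates in $\OO_p$ the ideal of some divisor $D_p$ with support $p$. By definition,
\begin{equation}
\label{incl}
\A\subset\R+I_D\quad\Longleftrightarrow\quad D\leq D_p\mbox{ for some }p.
\end{equation}
In particular $\delta_p\geq\deg D_p-1$. A generic $u\in\mm_p$ has divisor exactly $D_p$, and $\A_p\supset\R[[u]]$. So $\delta_p=0$ if $\deg D_p=1$. We call $p$ {\em double, triple} or {\em quadruple} if $\deg D_p=2,3$ or $4$.

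\subsection{Negligible spaces}
\label{negl}
We use sheaf cohomology, which agrees with singular cohomology on semialgebraic sets. Call a locally compact space {\em negligible} if its compactly supported cohomology $H_c^*$ is zero. We need three standard facts, see \cite[Chapters II, IV]{Br} and \cite{MS}.

a) If $K$ is compact and $V\subset K$ is open, there is an exact sequence of $H^*(K)$-modules
\begin{equation}
\label{les}
\dots\to H^i_c(V)\stackrel{j}{\to}H^i(K)\to H^i(K\setminus V)\to H^{i+1}_c(V)\to\dots
\end{equation}
So removing a negligible open set does not change the cohomology.

b) A product with a factor $[0,\infty)$ is negligible. An example is $\mathrm{Sym}^a\,\R\cong\R\times[0,\infty)^{a-1}$ for $a\geq2$. If all fibers of a continuous map of locally compact spaces are negligible, then so is its source, by the Leray spectral sequence with compact supports.

c) Let $V$ be an open, fiberwise convex neighborhood of the zero section in a vector bundle of rank $n$ over a compact base $B$. Then $H^*(V)=H^*(B)$, and $H_c^*(V)$ is the free module over this ring generated by the Thom class, which has degree $n$. Indeed, the complement of $V$ in the bundle is negligible by b). We call such a $V$ a {\em convex bundle of rank $n$}.

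\section{Algebras with a triple or quadruple point}
\label{triple}

From now on $k=2$ or $3$. Let $Y_k\subset X_k$ be the set of algebras contained in some $\R+I_D$, $D\in S^{(3)}$. It is closed, and by (\ref{incl}) it consists of the algebras with a triple or quadruple point. Consider three families of subalgebras.

\begin{itemize}
\item $\Psi_k\cong S^{(k+1)}$ consists of the algebras $\R+I_D$, $\deg D=k+1$.
\item $T$ consists of the algebras $(\R+I_D)\cap(\R+I_E)$, where $D\in S^{(3)}$ and $E\in S^{(2)}$ are disjoint.
\item $P$ is the $\R P^2$-bundle over $S^{(3)}$ of pairs $(D,H)$, where $H$ is a hyperplane in $I_D$ containing $I_{2D}$. Such a pair defines the algebra $\R+H$.
\end{itemize}

Let $Q\subset G_3$ be the union of $\Psi_3$ and the image of $P$. It is compact.

\begin{proposition}
\label{class}
$Y_2=\Psi_2$ and $Y_3=Q\sqcup T$. The space $T$ is negligible.
\end{proposition}

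\noindent
{\it Proof.} Let $p$ be a point of $\A\in Y_k$ with $\deg D_p\geq3$. If $\deg D_p=k+1$, then $\A\in\Psi_k$. Otherwise $k=3$, the point $p$ is triple, and $\delta_p$ is 2 or 3. If $\delta_p=2$, there is one more singular point. It has $\delta=1$, so it is double, and $\A\in T$. If $\delta_p=3$, then $\mm_p$ is a hyperplane in the ideal $I=\mm_p\OO_p$. The one-dimensional module $I/\mm_p$ over the local ring $\A_p$ is annihilated by $\mm_p$. Hence $I^2=\mm_pI\subset\mm_p$, and $\A$ comes from $P$.

Conversely, it is enough to show that a generic member of each family lies in $X_k$. In $\Psi_k$ and $T$ it is given by $k$ independent conditions $f(x)=f(\tilde x)$, and we move their common endpoints apart. In $P$ it is given by
$$f(x_1)=f(x_2)=f(x_3),\qquad \textstyle\sum\lambda_if'(x_i)=0,$$
with distinct $x_i$ and nonzero $\lambda_i$. This is the limit of the conditions $f(x_i+\varepsilon\lambda_i)=f(x_{i-1})$, $i\in\Z_3$, as one sees by dividing their sum by $\varepsilon$.

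An algebra $\A\in T$ determines $D$ by (\ref{incl}), and it determines $D+E$ because $I_{D+E}$ is the largest ideal of $\OO$ in $\A$. Apply the closed graph principle in both directions to the relation $I_{D+E}\subset\A\subset(\R+I_D)\cap(\R+I_E)$. It shows that $T$ is homeomorphic to the space of disjoint pairs $(D,E)$. For fixed $E$, the divisor $D$ ranges over a disjoint union of spaces $\mathrm{Sym}^a\,\R\times\mathrm{Sym}^b\,\R$ with $a+b=3$. All of them are negligible. \hfill $\Box_{\ref{class}}$

\begin{proposition}
\label{cohQ}
The group $H^i(Y_3)=H^i(Q)$ is one-dimensional for $i\leq3$ and zero for $i\geq4$. On $Y_3$ we have $w_1^2\neq0$ and $w_1^3=0$.
\end{proposition}

\noindent
{\it Proof.} If $H$ generates the ideal $I_D$, then $D$ is the divisor of the singular point of $\R+H$, so this algebra determines $(D,H)$. Otherwise $H=I_{D+a}$ for a point $a\leq D$. Writing $D=a+E$, we identify the set $P_0$ of these exceptional pairs with $S^1\times S^{(2)}$. Thus $Q$ is obtained by attaching $P$ to $\Psi_3$ along the map $P_0\to S^{(4)}$, $(a,E)\mapsto2a+E$, and $H^*(Q,\Psi_3)=H^*(P,P_0)$.

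By (\ref{orient}), $w_1$ generates $H^1(\Psi_3)$. Also by (\ref{orient}), the bundles $I_D/I_{2D}$ and $\OO/(\R+I_D)$ over $S^{(3)}$ are orientable, hence trivial. So $P\cong S^{(3)}\times\R P^2$, and on $P$ the class $w_1=w_1(I_D/H)$ is the generator coming from $\R P^2$. We have
$$H^*(P)=\Z_2[\sigma,w_1]/(\sigma^2,w_1^3),\qquad H^*(P_0)=\Z_2[\alpha,\beta]/(\alpha^2,\beta^2),$$
where $\sigma,\alpha,\beta$ are induced by the sum maps of $D$, $a$, $E$. The restriction to $P_0$ takes $\sigma$ to $\alpha+\beta$. By the formula for the attaching map, it takes $w_1$ to $2\alpha+\beta=\beta$. So it is onto, and $H^*(P,P_0)$ is its kernel, spanned by $w_1^2$ and $\sigma w_1^2$.

The restriction $H^*(Q)\to H^*(\Psi_3)$ is onto as well. Hence $H^i(Q)=H^i(\Psi_3)$ for $i\leq1$, while for $i\geq2$ the group $H^i(Q)$ maps isomorphically to $H^i(P,P_0)\subset H^i(P)$. All statements follow. \hfill $\Box_{\ref{cohQ}}$

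\section{Algebras with only double points}
\label{double}

In this section we describe the open set $V_k=X_k\setminus Y_k$.

\subsection{Finite schemes in the M\"obius band}
\label{schemes}
We call all points of $M=S^{(2)}$ {\em chords}, including the degenerate ones $2x$. Write the endpoints of a chord as $m\pm r$, $0\leq r\leq\pi$, and put $s=\cos r$. Then $M$ is the quotient of the strip $\R\times[-1,1]$ by the map $\iota(m,s)=(m+\pi,-s)$. For $f\in\OO$ put
$$\Delta f=\frac{f(m+r)-f(m-r)}{2\sin r}.$$
This is a smooth function of $(m,r)$, even and $2\pi$-periodic in $r$. A smooth even function of $t$ is a smooth function of $t^2$, also in the presence of parameters \cite{Wh}. So $\Delta f$ is smooth on the strip. It changes sign under $\iota$, that is, it is a section of a line bundle over $M$.

A {\em scheme} $Z$ of length $k$ in $M$ is given by an ideal of codimension $k$ in $C^\infty(M,\R)$; we write $g|_Z$ for reduction modulo this ideal. These schemes form a compact Hausdorff space $\HH_k$. The quotient algebras form a vector bundle over it, and every smooth function gives a continuous section \cite{Gla}, \cite{Vok}. (This is seen as in \S~\ref{defs}. Embed $M$ in $\R^N$. The ideal contains $q_i(x_i)$, where $q_i$ is the characteristic polynomial of multiplication by the coordinate $x_i$, and one interpolates in each variable at the roots of $q_i$.)

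Suppose that $Z$ is given in local coordinates $(a,b)$ by the ideal $(a^\delta,b)$. Then $1,a,\dots,a^{\delta-1}$ remains a basis of the quotient for all nearby schemes, so their ideals have the form
\begin{equation}
\label{chart}
(q(a),\,b-g(a)),\qquad q\mbox{ monic of degree }\delta,\quad \deg g<\delta.
\end{equation}
The polynomials $q$ and $g$ depend continuously on the scheme, and the converse holds by the closed graph principle. Schemes supported at several points are treated one point at a time.

\subsection{Local involutions}
A {\em local involution} at a chord $E$ is a germ $\theta$ of a smooth involution near the endpoints of $E$, which exchanges them if they are distinct and reverses the orientation if they coincide. In the first case choose a coordinate $t$, centered at both endpoints, with $t\circ\theta=t$; put $u=t$, and let $v$ equal $1$ near one endpoint and $-1$ near the other. In the second case choose $t$ with $t\circ\theta=-t$, and put $u=t^2$, $v=t$. In both cases every germ of a function has the form $a(u)+b(u)v$.

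The chords $x+\theta(x)$ form a germ of a smooth curve $\gamma\subset M$. It has the regular equation $\Delta u=0$, and $u$ is a coordinate on it. This is clear in the first case. In the second, we may take $r$ near $0$, and $\Delta u=(t(m+r)+t(m-r))\Delta t$ has nonzero derivative in $m$. So $1-s$ is a coordinate on $\gamma$, and it is a nonvanishing smooth multiple of $t^2$. On $\gamma$ we have
\begin{equation}
\label{odd}
\Delta\bigl(a(u)+b(u)v\bigr)=b(u)\,\Delta v,\qquad \Delta v\neq0.
\end{equation}

\begin{definition} \rm
Take chords $E_1,\dots,E_n$ without common endpoints, local involutions $\theta_i$ at them, and positive integers $\delta_i$ with sum $k$. The functions on $M$ whose restriction to each curve $\gamma_i$ vanishes to order at least $\delta_i$ at $E_i$ form an ideal. The schemes $Z\in\HH_k$ obtained in this way are called {\em admissible}.
\end{definition}

\begin{proposition}
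\label{adm}
The map $Z\mapsto\A(Z)=\{f:\Delta f|_Z=0\}$ is a homeomorphism of the space of admissible schemes onto $V_k$. The operator $\Delta$ identifies the fiber $\OO/\A(Z)$ with the space of sections over $Z$ of the line bundle of \S~\ref{schemes}.
\end{proposition}

\noindent
{\it Proof.} By (\ref{odd}), the map $f\mapsto\Delta f|_Z$ is onto. Its kernel is the algebra whose singular points are the double points $E_i$, with local rings
\begin{equation}
\label{normal}
\R[[u]]\oplus u^{\delta_i}v\,\R[[u]].
\end{equation}
It contains the ideal of the divisor $\sum\delta_iE_i$, so it lies in $G_k$.

Every double point $p$ of an algebra $\A$ has this form. Indeed, take $u\in\A$ with divisor $D_p$ near $p$. After a possible change of sign, it is the function $u$ of a local involution. The ring $\A_p$ contains $\R[[u]]$, so it is the sum of $\R[[u]]$ and a submodule of finite codimension in $v\,\R[[u]]$.

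The sections $\Delta f$, $f\in\A(Z)$, generate the ideal of $Z$. Indeed, by (\ref{incl}) their only common zeros are the chords $E_i$, and near $E_i$ this ideal is generated by $\Delta u$ and $\Delta(u^{\delta_i}v)$. Now consider the closed relation ``$\Delta f|_Z=0$ for all $f\in\A$'' between $G_k$ and $\HH_k$. Comparing codimensions, we see that an admissible $Z$ is related only to $\A(Z)$, and $\A(Z)$ only to $Z$. So our map is a homeomorphism onto its image, which contains $V_k$.

Finally, $Z$ is a limit of chord diagrams: replace each $E_i$ by $\delta_i$ distinct nearby nondegenerate chords on $\gamma_i$. Hence $\A(Z)\in X_k$, and the image equals $V_k$. \hfill $\Box_{\ref{adm}}$

\subsection{Types of admissible schemes}
A chord diagram close to $Z$ has $\delta_i$ chords near $E_i$. If $\delta_i\geq2$, then by (\ref{chart}) they lie on a curve that is $C^1$-close to $\gamma_i$. So they cross pairwise if $\theta_i$ preserves the orientation, and they are parallel (up to isotopy) if $\theta_i$ reverses it. Thus all chord diagrams close to $Z$ are isotopic. We call their isotopy class the {\em type} of $Z$. It is locally constant on $V_k$.

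Let $V_k^\times$ and $V_k^\parallel$ be the open sets where all chords of the type cross, respectively are parallel. For $k=2$ there are no other types. For $k=3$ there are three more, with $0$, $1$ and $2$ crossings. Denote the corresponding open sets by $W_0,W_1,W_2$.

\begin{lemma}
\label{rest}
The spaces $W_0,W_1,W_2$ are negligible.
\end{lemma}

\noindent
{\it Proof.} A point of length three gives the type $\times$ or $\parallel$. A point of length two gives two chords that are adjacent at both ends, so the third chord crosses both or neither; if there are no crossings at all, the type is $\parallel$. Hence the schemes in $W_0$ have no multiple points. In $W_1$ only the two crossing chords can merge, and in $W_2$ only the two non-crossing chords. We apply \S~\ref{negl}\,b) three times.

In $W_0$ the chords cut off three disjoint closed arcs, possibly of zero length. Remember only their initial points. The fibers of this map are $[0,1)^3$.

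In $W_1$ forget the chord that crosses no other. The fiber is the disjoint union of the spaces $\mathrm{Sym}^2J$, where $J$ runs over the open arcs between the remaining endpoints.

In $W_2$ remember only the chord that crosses both others. It divides the circle into open arcs $J$ and $J'$. The rest of $Z$ is an arbitrary scheme of length two in $J\times J'\cong\R^2$ lying on a line of negative slope. By (\ref{chart}), the fiber is the product of $\mathrm{Sym}^2\,\R$ and the space of such lines. \hfill $\Box_{\ref{rest}}$

\begin{proposition}
\label{convex}
1. $V_k^\times$ is a convex bundle of rank $k$, and $V_k^\parallel$ is a convex bundle of rank $k-1$. Both bases are homotopy equivalent to a circle.

2. The class $w_1$ is nonzero on $V_3^\times$ and on $V_2^\parallel$, and is zero on $V_3^\parallel$.
\end{proposition}

\noindent
{\it Proof.} A scheme has type $\times$ if and only if its germs $\theta_i$ can be chosen to come from one involution of $S^1$ without fixed points. It has type $\parallel$ if and only if they can be chosen to come from one orientation-reversing involution. (For $\delta_i=1$ the choice of $\theta_i$ is free.) Sufficiency is clear. For necessity, cut the circle into two arcs. In the case $\times$, cut at the endpoints of $E_1$. In the case $\parallel$, cut at the two extreme chords, which we may assume degenerate after adding at most two chords with arbitrary germs. Every other chord joins the two arcs, and the endpoints and germs are arranged monotonically. So the germs extend to a diffeomorphism of one arc onto the other. Together with its inverse it gives the involution.

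The chords of an involution without fixed points form a curve along which the endpoints $m\pm r$ move in the same direction. These curves are exactly the graphs
$$r=\pi/2+\phi(m),\qquad \phi(m+\pi)=-\phi(m),\qquad |\phi'|<1.$$
So a point of $V_k^\times$ is a divisor $R\in\mathrm{Sym}^k(\R/\pi\Z)$ together with the reduction $\phi|_R$ of such a function. By (\ref{chart}) this correspondence is a homeomorphism. The reductions of all antiperiodic functions form a vector bundle of rank $k$, and the inequality $|\phi'|<1$ is open and convex. This proves statement 1 for $V_k^\times$.

The chords of an orientation-reversing involution form a curve along which the endpoints move in opposite directions. These curves are exactly the images in $M$ of the graphs
$$m=\psi(s),\qquad s\in[-1,1],\qquad \left|\tfrac{d}{dr}\psi(\cos r)\right|<1.$$
A scheme of type $\parallel$ has a lift to the strip that lies on such a graph, and this lift is unique up to a power of $\iota$. Indeed, the segments $[m-r,m+r]\subset\R$ along a graph are strictly nested; once one chord is lifted, any other has at most one lift strictly nested with it.

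The lift is a divisor $R$ in the simplex $\Sigma=\mathrm{Sym}^k[-1,1]$ together with the reduction
$$\psi|_R=c_0+c_1s+\dots+c_{k-1}s^{k-1}.$$
The map $\iota$ reflects $R$ and replaces $\psi(s)$ by $\psi(-s)+\pi$. The inequality on $\psi$ is open, convex, and invariant under adding constants. Hence $V_k^\parallel$ is a convex bundle with fiber coordinates $c_1,\dots,c_{k-1}$ over the space $(\Sigma\times\R)/\iota$ of pairs $(R,c_0)$. This base is a bundle over a circle with fiber $\Sigma$.

To prove statement 2, use the basis of $\N_k^*$ given by the differences $f(x_i)-f(\tilde x_i)$. The generating loop of $V_3^\times$ rotates three equally spaced diameters by $\pi/3$. It permutes the basis cyclically and changes one sign, so its determinant is $-1$. The generating loop of $V_k^\parallel$ rotates a centrally symmetric system of $k$ parallel chords by $\pi$. It reverses the order of the basis and changes all signs. Its determinant is $-1$ for $k=2$ and $+1$ for $k=3$. \hfill $\Box_{\ref{convex}}$

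\subsection{The first harmonics}
Put $X_k'=X_k\setminus V_k^\parallel$. By Proposition \ref{convex}, the group $H_c^*(V_k^\parallel)$ has a basis consisting of the Thom class $U$ of degree $k-1$ and the class $\eta U$, where $\eta$ generates $H^1(V_k^\parallel)$.

\begin{lemma}
\label{harm}
1. The sections $\cos\varphi$ and $\sin\varphi$ of $\N_k$ are linearly independent at every point of $X_k'$.

2. The map $j:H^k_c(V_k^\parallel)\to H^k(X_k)$ takes $\eta U$ to $w_k$.
\end{lemma}

\noindent
{\it Proof.} The function $\cos(\varphi-a)$ takes each value at most twice, counting multiplicities, so it lies in no algebra of $Y_k$. Since $\Delta\cos(\varphi-a)=-\sin(m-a)$, it lies in $\A(Z)$ exactly when $Z$ lies on the image of the graph $\psi\equiv a$. Such schemes have type $\parallel$, which proves statement 1.

In particular, the section $\cos\varphi$ vanishes exactly on the simplex $\{c_0=\dots=c_{k-1}=0\}$. Consider its neighborhood $\Sigma\times(-\varepsilon,\varepsilon)^k$. There, by Proposition \ref{adm}, the section is $\psi|_R\mapsto-\sin\psi|_R$, and its derivative at $0$ is $-\mathrm{id}$ for every $R$. So the mod 2 Euler class $w_k$ is the image of the generator of $H^k_c(\Sigma\times(-\varepsilon,\varepsilon)^k)$. In $H^k_c(V_k^\parallel)$ this generator becomes $\eta U$: the coordinate $c_0$ gives $\eta$, and the others give $U$. \hfill $\Box_{\ref{harm}}$

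\section{Cohomology ring of $X_2$. Proof of Theorem \ref{two}}
\label{prtwo}

The space $X_2'$ is the union of the closed set $\Psi_2\simeq S^1$ and the open set $V_2^\times$, whose compactly supported cohomology is $\Z_2$ in dimensions 2 and 3.

The restriction $H^1(X_2')\to H^1(\Psi_2)$ is zero. To see this, compare two algebras: that of a regular triangle in $\Psi_2$, and that of two perpendicular diameters. They are joined by a path in $X_2'$, along which two neighboring endpoints merge. So the loops obtained by rotating them through $2\pi$ are homotopic. The first loop is three times the generator of $\pi_1(\Psi_2)$, and the second runs four times along one circle. Hence that generator is zero in the mod 2 homology of $X_2'$.

By (\ref{les}), $X_2'$ therefore has the cohomology of $S^3$. Apply (\ref{les}) again, to $V_2^\parallel\subset X_2$. It shows that $H^1(X_2)$ and $H^2(X_2)$ have bases $j(U)$ and $j(\eta U)=w_2$, and that $H^i(X_2)=H^i(X_2')$ for all other $i$. By Proposition \ref{convex}, $w_1$ restricts to $\eta$ on $V_2^\parallel$. Thus $w_1=j(U)$ and $w_1^2=j(\eta U)=w_2$. Finally, $\N_2$ is trivial on $X_2'$ by Lemma \ref{harm}, so $w_1^3=0$. \hfill $\Box_{\ref{two}}$

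\section{Cohomology ring of $X_3$. Proof of Theorem \ref{three}}
\label{prthree}

\subsection{The subspace $X_3'$}
By Lemma \ref{rest}, the space $X_3'\setminus V_3^\times$ has the same cohomology as $Y_3$, which is given by Proposition \ref{cohQ}. By Proposition \ref{convex}, $H_c^*(V_3^\times)$ has a basis $U',w_1U'$ with $\deg U'=3$. So (\ref{les}) shows that
\begin{equation}
\label{low}
H^i(X_3')\mbox{ has the basis }\{w_1^i\}\mbox{ for }i\leq2,
\end{equation}
that $H^i(X_3')=0$ for $i>4$, and that the following sequence is exact:
\begin{equation}
\label{five}
0\to\langle U'\rangle\stackrel{j}{\to}H^3(X_3')\to H^3(Y_3)\to\langle w_1U'\rangle\stackrel{j}{\to}H^4(X_3')\to0.
\end{equation}

\begin{lemma}
\label{cube}
On $X_3'$ we have $w_1^3\neq0$ and $w_1^4=0$.
\end{lemma}

\noindent
{\it Proof.} By Lemma \ref{harm}, the quotient of $\N_3$ by the sections $\cos\varphi$ and $\sin\varphi$ is a line bundle on $X_3'$ with class $w_1$. By (\ref{trig}) it is generated by the four sections $\cos2\varphi$, $\sin2\varphi$, $\cos3\varphi$, $\sin3\varphi$. So it is induced from $\R P^3$, and $w_1^4=0$.

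The rotation $\tau$ of the circle by $\pi$ acts on $X_3'$ and on the line bundle $\det\N_3$. Let $H_\tau^*$ be the equivariant (Borel) cohomology of this involution, let $z$ generate $H^1_\tau(\mathrm{pt})$, and let $\xi\in H^1_\tau(X_3')$ be the equivariant first Stiefel--Whitney class of $\det\N_3$. The forgetful map $H^i_\tau(X_3')\to H^i(X_3')$ takes $\xi^i$ to $w_1^i$. By the Gysin sequence of a double covering, its kernel is $zH^{i-1}_\tau(X_3')$. So (\ref{low}) and induction show that $H^2_\tau(X_3')$ is spanned by $\xi^2,z\xi,z^2$. If $w_1^3$ were zero, we would have
\begin{equation}
\label{rel}
\xi^3=az\xi^2+bz^2\xi+cz^3,\qquad a,b,c\in\Z_2.
\end{equation}

We restrict this relation to two circles in $X_3'$ that are pointwise fixed by $\tau$. The equivariant cohomology of each is $\Z_2[x,z]/(x^2)$.

The first circle consists of the algebras $\R+I_D$, where $D$ is a square. On it $w_1\neq0$ by (\ref{orient}). The involution permutes the four vertices evenly, so it acts trivially on $\det\N_3$. Thus $\xi=x$, and (\ref{rel}) gives $b=c=0$.

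The second circle consists of the diagrams of three equally spaced diameters. On it $w_1\neq0$ by the proof of Proposition \ref{convex}. The involution acts on $\N_3$, and hence on $\det\N_3$, by $-1$. Thus $\xi=x+z$, and (\ref{rel}) becomes $z^3+xz^2=az^3$, a contradiction. \hfill $\Box_{\ref{cube}}$

\begin{proposition}
\label{rp3}
$H^*(X_3')=\Z_2[w_1]/(w_1^4)$.
\end{proposition}

\noindent
{\it Proof.} The class $w_1^3$ is nonzero on $X_3'$ and zero on $Y_3$, so it equals $j(U')$. Then $j(w_1U')=w_1^4=0$, and $H^4(X_3')=0$ by (\ref{five}). The map $H^3(Y_3)\to\langle w_1U'\rangle$ is therefore a surjection of one-dimensional spaces, hence an isomorphism. So $H^3(X_3')$ is spanned by $w_1^3$. \hfill $\Box_{\ref{rp3}}$

\subsection{End of the proof}
By Proposition \ref{rp3}, the restriction $H^*(X_3)\to H^*(X_3')$ is onto. So (\ref{les}) for $V_3^\parallel\subset X_3$ breaks into short exact sequences, and $H^*(X_3)$ has the basis
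$$1,\quad w_1,\quad w_1^2,\quad w_1^3,\quad j(U),\quad j(\eta U)=w_3.$$
By Lemma \ref{harm}, $w_2$ vanishes on $X_3'$, so it is a multiple of $j(U)$. Since $w_1$ vanishes on $V_3^\parallel$, we have $w_1j(U)=0$, and hence $w_1w_2=0$. Now $Sq^1w_2=w_1w_2+w_3\neq0$, so $w_2=j(U)$. \hfill $\Box_{\ref{three}}$

\subsection{On the relation $w_1^3=w_3$}
\label{discrep}
In \cite{EA} this relation is checked on two cycles $\aleph_3$ and $\diamondsuit_3$, which are asserted to generate $H_3(X_3,\Z_2)$ (Theorem 41 there). The cycle $\diamondsuit_3$ is the part of our space $P$ lying over the regular triangles. It is in fact homologous to zero mod 2, because the restriction $H^3(X_3')\to H^3(Y_3)$ vanishes.

The argument of \cite[\S~9.4]{EA} applies the Wang sequence to a fibration over $S^1$ under which a rotation by $\alpha$ becomes a rotation by $6\alpha$. The cycle $\diamondsuit_3$ is swept out by a rotation through $2\pi/3$. So it goes twice around the base, and that argument does not show it to be nonzero.

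The vanishing of $\diamondsuit_3$ can also be read from the boundary formulas of \cite[\S~8.5]{EA}. In their notation they give
$$\partial\left(i_1^++i_1^-+\bar D_{24}^++\bar D_{24}^-\right)=S.$$
The closure of the cell $S$ is the part of $P$ lying over the loop of divisors $3a$, $a\in S^1$. This loop is three times the generator of $\pi_1(S^{(3)})$, so $S$ is homologous to $\diamondsuit_3$ mod 2.

\begin{thebibliography}{99}

\bibitem{BGI} A.~Bernardi, A.~Gimigliano, M.~Id\`a, {\it Singularities of plane rational curves via projections}, arXiv:1609.01877.

\bibitem{Bor} A.~Borel, {\it Seminar on transformation groups}, Ann. of Math. Studies 46, Princeton University Press, 1960.

\bibitem{BGS} S.~Bozlee, C.~Guevara, D.~Smyth, {\it A stratification of moduli of arbitrarily singular curves}, arXiv:2307.10013.

\bibitem{Br} G.E.~Bredon, {\it Sheaf theory}, 2nd ed., Springer, New York, 1997.

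\bibitem{Gla} G.~Glaeser, {\it L'interpolation des fonctions diff\'erentiables de plusieurs variables}. In: Proceedings of Liverpool Singularities Symposium II, Lect. Notes Math. 209, Springer, 1971.

\bibitem{GLTU} R.~Gr\"onkvist, E.~Leffler, A.~Torstensson, V.~Ufnarovski, {\it Describing subalgebras of ${\mathbb K}[x]$ using derivatives}, arXiv:2107.11916.

\bibitem{Ish} S.~Ishii, {\it Moduli of subrings of a local ring}, J. Algebra 67 (1980), 504--516.

\bibitem{MS} J.W.~Milnor, J.D.~Stasheff, {\it Characteristic classes}, Princeton University Press, 1974.

\bibitem{Mor} H.R.~Morton, {\it Symmetric products of the circle}, Proc. Cambridge Philos. Soc. 63 (1967), 349--352.

\bibitem{V2} V.A.~Vassiliev, {\it On the cohomology of varieties of chord diagrams}, arXiv:2412.18508.

\bibitem{EA} V.A.~Vassiliev, {\it Equilevel algebras}, arXiv:2503.19343.

\bibitem{Vok} L.~Vok\v{r}\'{\i}nek, {\it The space of ideals of $C^\infty(M,\R)$}, arXiv:1006.4352.

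\bibitem{Wh} H.~Whitney, {\it Differentiable even functions}, Duke Math. J. 10 (1943), 159--160.

\end{thebibliography}

\end{document}
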